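# Moser and Leray–Trudinger Inequalities for Systems of Functions

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that Moser's inequality remains true, with its sharp exponent, when a single function is replaced by the pointwise supremum over the unit ball of an $N$-dimensional subspace of $W_0^{1,n}(\Omega)$. The cost is a factor $N^{n/2}$, and this order is exact. For $n=2$ the result reads $\int_\Omega e^{4\pi\sum u_j^2}\,dx\le CN\,\mathrm{vol}(\Omega)$ for $N$ functions with orthonormal gradients, which is the borderline case of Lieb's inequality. We prove the corresponding extension of Adams' inequality in every order. We then replace the Dirichlet integral by the Leray difference in every dimension, keeping Moser's exponent and adding a correction of optimal order. In the plane we deduce a bound with sharp leading constant for the number of negative eigenvalues of Schrödinger operators with the critical Leray potential.

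**MSC 2020**: 46E35; 26D15; 35P15

**Key Words**: Moser inequality, Leray potential, orthonormal functions, Cwikel–Lieb–Rozenblum bound

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a domain of finite volume. Write $p'=p/(p-1)$, let $\omega_n$ be the volume of the unit ball, and put $\alpha_n=n(n\omega_n)^{1/(n-1)}$. Moser's sharp form [14] of Trudinger's inequality [20] states that

$$\int_\Omega e^{\alpha_n|u|^{n'}}dx\le C_n\mathrm{vol}(\Omega)\quad\text{for all }u\in W_0^{1,n}(\Omega)\text{ with }\|\nabla u\|_n\le1,\tag{1.1}$$

and $\alpha_n$ cannot be increased.

For bounded $\Omega$ containing the origin, set $R_\Omega=\sup_\Omega|x|$, $X=(1-\log(|x|/R_\Omega))^{-1}$ and $X_2=(1-\log X)^{-1}$. Leray's inequality ([10]; see [16] for $n>2$) says that the Leray difference

$$I_n[u]:=\int_\Omega|\nabla u|^ndx-\Big(\frac{n-1}{n}\Big)^n\int_\Omega\frac{|u|^n}{|x|^n}X^ndx$$

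is nonnegative on $C_c^\infty(\Omega\setminus\{0\})$. Motivated by the Hardy–Sobolev inequality of Filippas and Tertikas [7], Psaradakis and Spector [16] proved that $I_n[u]\le1$ gives uniform exponential integrability of $(|u|X^\varepsilon)^{n'}$ for $\varepsilon>0$, but not for $\varepsilon=0$. Mallick and Tintarev [13] improved the weight to $X_2^{2/n}$ and excluded the powers of $X_2$ below $1/n$. Di Blasio, Pisante and Psaradakis [4] reached the optimal weight $X_2^{1/n}$.

These inequalities concern one function, so in spectral terms they see only the lowest eigenvalue. Away from the borderline there is a stronger theory for systems of functions, which begins with the following result [12].

LIEB'S INEQUALITY: *If $n\ge3$ and $u_1,\dots,u_N\in C_c^\infty(\mathbb R^n)$ have orthonormal gradients in $L^2$, then $\rho=\sum u_j^2$ satisfies $\int\rho^{n/(n-2)}dx\le C_nN$.*

This implies the Cwikel–Lieb–Rozenblum bound on the number of negative eigenvalues. Eigenvalue bounds with the sharp Hardy term subtracted are proved in [6] and [5]. In the plane, the eigenvalue bound of Solomyak [18] (see also [9]) controls $\exp(c\rho/\log N)$ for some $c>0$. Arora, Nam and Nguyen [3] obtained estimates for $\exp(\alpha\rho/\log N)$ that are asymptotically sharp as $N\to\infty$.

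We show that the division by $\log N$ is unnecessary and that Moser's exponent is reached for every $N$. The result has a natural form in all dimensions. For a finite-dimensional space $E$ of real functions, put

$$M_E(x):=\sup\{|u(x)|:u\in E,\ \|\nabla u\|_n\le1\}.$$

**Theorem 1.1.** MOSER INEQUALITY FOR SUBSPACES: *There is a constant $K_n$, depending only on $n\ge2$, such that for every domain $\Omega$ of finite volume and every subspace $E\subset W_0^{1,n}(\Omega)$ of dimension $N\ge1$,*

$$\int_\Omega e^{\alpha_nM_E^{n'}}dx\le K_nN^{n/2}\,\mathrm{vol}(\Omega).\tag{1.2}$$

*If $\Omega$ is a ball, then for every $N$ there is an $N$-dimensional $E\subset C_c^\infty(\Omega)$ for which the integral is at least $c_nN^{n/2}\mathrm{vol}(\Omega)$, with $c_n>0$.*

For $n=2$ and a basis with orthonormal gradients we have $M_E^2=\rho$, so (1.2) becomes

$$\int_\Omega\exp\Big(4\pi\sum_{j=1}^Nu_j^2\Big)dx\le K_2N\,\mathrm{vol}(\Omega).\tag{1.3}$$

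By Jensen's inequality, the mean of $e^{\alpha\rho/\log N}$ is then at most $e^{\alpha/4\pi}(1+O(1/\log N))$ for each fixed $\alpha>0$.

Next we subtract Leray's potential. Let $\mathcal M_E(x):=\sup\{|u(x)|:u\in E,\ I_n[u]\le1\}$.

**Theorem 1.2.** LERAY–MOSER INEQUALITY FOR SUBSPACES: *Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain containing the origin. There are constants $b_n,C_n$, depending only on $n$, such that for every subspace $E\subset C_c^\infty(\Omega\setminus\{0\})$ of dimension $N\ge1$,*

$$\int_\Omega\exp\Big(\alpha_n\mathcal M_E^{n'}-b_nX^{-1}X_2^{-1/(n-1)}\Big)dx\le C_nN^{n/2}R_\Omega^n.\tag{1.4}$$

*The exponent $\alpha_n$ and the order $N^{n/2}$ are optimal. On the unit ball, (1.4) fails even for $N=1$ if $b_n$ is too small.*

The case $N=1$ already implies the Leray–Trudinger inequality with the optimal weight $X_2^{1/n}$; see Remark 5.2.

In the plane we can treat general potentials, with an explicit correction. Let $0\le V\in L^\infty_{\rm loc}(\Omega)$ be such that $-\Delta-V$ has a minimal positive Green function $G_V$, and set

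$$\tau_V(x):=\int_\Omega G_0(x,y)V(y)G_V(y,x)\,dy.$$

For $0\le W\in L^1_{\rm loc}(\Omega)$, let $\mathcal N(W)$ be the supremum of the dimensions of the subspaces of $C_c^\infty(\Omega)$ on which $-\Delta-V-W$ is negative definite.

**Theorem 1.3.** *Let $\Omega\subset\mathbb R^2$ be a domain of finite area. If $u_1,\dots,u_N\in C_c^\infty(\Omega)$ are orthonormal for the form $\int(|\nabla u|^2-Vu^2)$ and $\rho=\sum u_j^2$, then*

$$\int_\Omega e^{4\pi(\rho-\tau_V)}dx\le K_2N\,\mathrm{vol}(\Omega).\tag{1.5}$$

*Consequently, for $0<\varepsilon<1$,*

$$\mathcal N(W)\le\frac1{4\pi(1-\varepsilon)}\int_\Omega W\Big[\log\frac{K_2\mathrm{vol}(\Omega)W}{\varepsilon}+4\pi\tau_V\Big]_+dx.\tag{1.6}$$

*For Leray's potential $V=X^2/(4|x|^2)$ on the punctured unit disc,*

$$4\pi\tau_V=2X^{-1}\log X^{-1}+\log|x|^2+O(1).\tag{1.7}$$

The factor $1/4\pi$ in (1.6) cannot be lowered. For $N=1$, planar Moser inequalities with potentials go back to Wang and Ye [21] and Tintarev [19].

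Symmetrization destroys linear relations among functions, so we do not use it. At each point and dyadic scale we measure the deficit by which $E$ fails to contain a Moser function. We then show that the number of balls where the deficit is at most $l$, and where the envelope is still growing, is bounded by $N^{n/2}$ times a polynomial in $l$. Summing a polynomial count against $e^{-l}$ is the scheme of the Adams–Garsia lemma [1] for one function. Our count comes from a rank estimate, based on a lemma of Lewis [11]. The lower bound in Theorem 1.1 uses Maurey's sampling argument [15]. Theorem 1.2 uses the ground state transform of [16].

For sharp radial inequalities in related logarithmically weighted spaces see [2], and for the stability of Leray's inequality see [17].

## 2. Counting the balls where a subspace concentrates

We write $B(x,r)$ for an open ball, $B_r=B(0,r)$, and $g_s=s^{-n}g(\cdot/s)$ for $s>0$. We use the standard two-sided estimate for vectors

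$$R_p(a,b):=|a+b|^p-|a|^p-p|a|^{p-2}a\cdot b\asymp|b|^2(|a|+|b|)^{p-2},\qquad1<p<\infty.\tag{2.1}$$

In this section and the next, fix $1<p<\infty$ and put $q=\max\{p,2\}$. Fix also a smooth kernel $k:\mathbb R^n\setminus\{0\}\to\mathbb R^d\setminus\{0\}$, homogeneous of degree $-n/p'$, with

$$\int_{\mathbb S^{n-1}}|k|^{p'}=n.$$

Constants may depend on $n,p,k$, but never on $N$.

Let $\eta$ be a real even Schwartz function such that $\int\eta=1$ and $\hat\eta\in C_c^\infty$ is constant near $0$. Put $k^s=k*\eta_s$. Scaling and the mean value theorem give

$$|k^s(y)|\le C(s+|y|)^{-n/p'},\qquad|k^s(y)-k(y)|\le C\frac s{|y|}|k(y)|\quad\text{for }|y|\ge s.\tag{2.2}$$

Let $\psi=k^1-k^2$. Since $\hat k$ is smooth away from $0$, we have $\hat\psi\in C_c^\infty(\mathbb R^n\setminus\{0\})$. Let $h=|k|^{p'-2}k$, which is homogeneous of degree $-n/p$. Fix a smooth $\chi$ that vanishes on $B_1$ and equals $1$ outside $B_2$.

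**Definition 2.1.** For $z=(x,s)\in\mathbb R^n\times(0,\infty)$ put

$$\Lambda_zf=\int(k^s-k^{2s})(y-x)\cdot f(y)\,dy=s^{n/p}\int\psi_s(y-x)\cdot f(y)\,dy,$$

$$m_z(y)=h(y-x)\,\chi\Big(\frac{y-x}s\Big).$$

A finite set $Z$ of such pairs is *separated* if all its scales belong to $\{1,\frac12,\frac14,\dots\}$, and distinct pairs $(x,s),(x',s)\in Z$ satisfy $|x-x'|\ge s$. For such a set we write $Sf=(\Lambda_zf)_{z\in Z}$.

**Lemma 2.2.** *If $Z$ is separated, then $\|Sg\|_{\ell^q}\le C\|g\|_p$. If $p<2$ and $\sigma=n/p-n/2$, then also $\|Sg\|_{\ell^2}\le C\||\cdot-x|^\sigma g\|_2$ for every $x$.*

**Proof.** Choose a real even $\zeta$ with $\hat\zeta\in C_c^\infty(\mathbb R^n\setminus\{0\})$ and $\psi*\zeta=\psi$. By Hölder's inequality,

$$|\Lambda_zg|^q\le Cs^{nq/p}\int|\psi_s(y-x)|\,|\zeta_s*g(y)|^qdy.$$

At each scale, separation gives $\sum_x|\psi_s(y-x)|\le Cs^{-n}$. Hence

$$\|Sg\|_{\ell^q}^q\le C\sum_{s\text{ dyadic}}s^{nq/p-n}\|\zeta_s*g\|_q^q.$$

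If $q=p$, the sum is at most $C\|g\|_p^p$, by interpolation between $L^2$ (Plancherel) and $L^\infty$. If $p<2$, it is at most $C\|(-\Delta)^{-\sigma/2}g\|_2^2$. Since $0<\sigma<n/2$, the two claims are then the duals of the fractional Sobolev and Hardy inequalities. ∎

By homogeneity, for $z=(x,s)$ and $z'=(x',s')$,

$$\Lambda_{z'}m_z=\phi\Big(\frac{x-x'}{s'},\frac s{s'}\Big),\qquad\text{where }\phi(z):=\int\psi\cdot m_z\,dy.$$

Distances between pairs are Euclidean distances in $\mathbb R^{n+1}$.

**Lemma 2.3.** *Let $\beta=\min\{1,n/p'\}$. Then*

$$|\phi(z)|\le C(1+|z|)^{-n-2},\tag{2.3}$$

$$|\phi(z)-\phi(\tilde z)|^q\le C|z-\tilde z|^\beta(1+|z|)^{-n-2}\quad\text{if }|z-\tilde z|\le1.\tag{2.4}$$

*Moreover, for every separated $Z$ and every $z=(x,s)$,*

$$\sum_{z'\in Z,\ s'\le s}|\Lambda_{z'}m_z|^q\le C.\tag{2.5}$$

**Proof.** We have $|\partial^\alpha m_z(y)|\le C_\alpha(|y-x|+s)^{-n/p-|\alpha|}$. In particular the integrals of $|m_z|$ over unit balls are uniformly bounded, so $\phi$ is bounded.

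Let $r=|x|+s\ge1$. Split $m_z$ with a cutoff supported in $B_{r/2}$ and equal to $1$ on $B_{r/4}$. The outer part contributes $O(r^{-n-2})$ to $\phi$, because $\psi$ decays rapidly. The derivatives of order $2j$ of the inner part are $O(r^{-2j})$, and $\psi$ is $\Delta^j$ of a Schwartz function for every $j$. Integration by parts gives (2.3).

Next, $|\nabla_x\phi|\le\int|\nabla\psi||m_z|\le C$, and

$$|\partial_s\phi|\le Cs^{-1-n/p}\min\{s^n,1\}\le Cs^{\beta-1}.$$

Thus $|\phi(z)-\phi(\tilde z)|\le C|z-\tilde z|^\beta$ for $|z-\tilde z|\le1$. Since $q\ge2$, this and (2.3) give (2.4).

By (2.3) and separation, the pairs of scale $s'$ contribute at most $C(s'/s)^2$ to (2.5). These contributions have bounded sum. ∎

The next lemma is due to Lewis [11]. We include its short proof.

**Lemma 2.4.** *If $Y\subset\ell^q(Z)$ has dimension at most $N$, then*

$$\sum_{z\in Z}\ \sup_{v\in Y,\ \|v\|_{\ell^q}\le1}|v(z)|^q\le N^{q/2}.$$

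**Proof.** We may assume $\dim Y=N\ge1$. For $v_1,\dots,v_N\in Y$ put $\varrho=(\sum v_i^2)^{1/2}$. Maximize the determinant of this family, relative to a fixed basis, subject to $\sum_z\varrho^q=N$. The Lagrange conditions are $\sum_z\varrho^{q-2}v_iv_j=\delta_{ij}$, where the multiplier is found by taking the trace. For $v=\sum c_iv_i$, Hölder's inequality gives

$$|c|^2=\sum_z\varrho^{q-2}v^2\le N^{1-2/q}\|v\|_{\ell^q}^2.$$

Hence $|v(z)|^q\le\varrho(z)^q|c|^q\le\varrho(z)^qN^{q/2-1}\|v\|_{\ell^q}^q$. Take the supremum and sum over $z$. ∎

The norms $\|Sm_z\|_{\ell^q}$ are not uniformly bounded, so a direct use of Lemma 2.4 would lose the endpoint. We apply it instead to differences of suitably paired functions.

**Proposition 2.5.** *Let $E\subset L^p(\mathbb R^n;\mathbb R^d)$ have dimension at most $N$, let $Z$ be separated, and let $0<\delta\le1\le L$. Suppose that for each $z\in Z$ there is $f_z\in E$ with*

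$$\|S(f_z-m_z)\|_{\ell^q}\le L,\qquad\Lambda_zf_z\ge\delta.$$

*Then $\#Z\le C(L/\delta)^{4q}N^{q/2}$.*

**Proof.** Let $\nu=\lceil A(L/\delta)^q\rceil$, where $A\ge2$ is a constant chosen below. We may assume $\#Z\ge\nu$.

Remove from $Z$ a subset of $\nu$ points of least diameter, and repeat until fewer than $\nu$ points remain. This produces disjoint groups $Z_1,\dots,Z_\Gamma$, with diameters $d_i>0$, and $\#Z\le2\nu\Gamma$. The groups have the following property.

(P) *A set of diameter at most $r$ contains fewer than $\nu$ points of $\bigcup_{d_i>r}Z_i$.*

Indeed, $\nu$ such points would all have been available when the first group of diameter greater than $r$ was chosen.

Let $z_i^*$ be a pair of largest scale in $Z_i$. By the hypothesis and (2.5),

$$\sum_{z\in Z_i}|\Lambda_zf_{z_i^*}|^q\le CL^q.$$

If $A$ is large enough, some $z_i=(x_i,s_i)\in Z_i$ therefore satisfies $|\Lambda_{z_i}f_{z_i^*}|\le\delta/2$. The vectors $v_i=S(f_{z_i}-f_{z_i^*})$ belong to $S(E)$, and

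$$v_i(z_i)\ge\delta/2.\tag{2.6}$$

To bound their norms, consider

$$\Sigma=\sum_{i=1}^\Gamma\sum_{z'\in Z}|\Lambda_{z'}m_{z_i}-\Lambda_{z'}m_{z_i^*}|^q.$$

For fixed $i$, by (2.4) and separation, the terms with $s'\ge d_i$ add up to at most

$$C\sum_{s'\ge d_i}\Big(\frac{d_i}{s'}\Big)^\beta\sum_{x':\,(x',s')\in Z}\Big(1+\frac{|x_i-x'|}{s'}\Big)^{-n-2}\le C.$$

For fixed $z'$, by (2.3), the terms with $d_i>s'$ add up to at most

$$C\sum_{z\in\bigcup_{d_i>s'}Z_i}\Big(1+\frac{|z-(x',0)|}{s'}\Big)^{-n-2}\le C\nu.$$

For the last inequality, tile $\mathbb R^{n+1}$ by cubes of diameter $s'$ and apply (P) to each cube.

Thus $\Sigma\le C\Gamma+C\nu\,\#Z\le C\nu^2\Gamma$. Since $L^q\le\nu$, it follows that $\sum_i\|v_i\|_{\ell^q}^q\le C\nu^2\Gamma$. At least half of the $v_i$ then satisfy $\|v_i\|_{\ell^q}^q\le C\nu^2$. The $z_i$ are distinct, so (2.6) and Lemma 2.4 give

$$\Gamma\,\delta^q\nu^{-2}\le CN^{q/2}.$$

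Hence $\#Z\le C\nu^3\delta^{-q}N^{q/2}\le C(L/\delta)^{4q}N^{q/2}$. ∎

## 3. Exponential estimates for potentials

Put

$$Tf(x)=\int k(y-x)\cdot f(y)\,dy,\qquad w(y)=1-\tfrac12\min\{|y|,1\}^{1/2},\qquad\|f\|_{(x)}^p=\int w(y-x)|f(y)|^pdy.$$

Since $\|f\|_{(x)}\le\|f\|_p$, the weight makes the following statement stronger. We will use it to absorb the Leray potential.

**Theorem 3.1.** *Let $D\subset\mathbb R^n$ be measurable with $\mathrm{vol}(D)\le\mathrm{vol}(B_2)$. Let $E\subset L^p(D;\mathbb R^d)$ have dimension at most $N$, where $N\ge1$, and set*

$$F(x)=\sup\{|Tf(x)|^{p'}:f\in E,\ \|f\|_{(x)}\le1\}.$$

*Then $\int_De^Fdx\le CN^{q/2}$.*

Functions on $D$ are extended by zero. Let $T_s$ be the operator with kernel $k^s$ in place of $k$. For $j\ge0$ and $s=2^{-j}$, define

$$F_j(x)=\sup_{f\in E,\ \|f\|_{(x)}\le1}|T_sf(x)|^{p'}=\max_{f\in E}\Big(p'T_sf(x)-\frac{p'}p\|f\|_{(x)}^p\Big).$$

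For $z=(x,s)$, let $f_z$ attain the last maximum.

**Lemma 3.2.** *There is a constant $C_0$ such that the deficit*

$$\lambda_j(x):=nj\log2+C_0-F_j(x)$$

*is at least $1$, and $\|S(f_z-m_z)\|_{\ell^q}\le C\lambda_j(x)$ for every separated $Z$.*

**Proof.** Translate so that $x=0$, and let $U=D\cup B_2$. Define $\mu$ by $w|\mu|^{p-2}\mu=k^s$ on $U$ and $\mu=0$ elsewhere. With $g=f_z-\mu$, we have the identity

$$F_j(0)=\int_Uw|\mu|^pdy-\frac{p'}p\int_UwR_p(\mu,g)\,dy.\tag{3.1}$$

By (2.2), $|\mu|\le C(s+|y|)^{-n/p}$. So the integrals of $|\mu|^p$ and of $|m_z-m_{(0,1)}|^p$ over $B_{2s}$ and over $U\setminus B_1$ are bounded. Both functions vanish outside $U$.

On $\{2s<|y|<1\}$ we have $m_z-m_{(0,1)}=h$. There (2.2) gives

$$|k^s/w-k|\le C\epsilon|k|,\qquad\epsilon(y):=s/|y|+|y|^{1/2}.$$

Hence $|\mu-h|\le C\epsilon|h|$ and $|\mu|^p\le(1+C\epsilon)|k|^{p'}$ on this region. The integral of $\epsilon|y|^{-n}$ over it is bounded independently of $s$. Therefore

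$$\int_Uw|\mu|^pdy\le n\log(1/s)+C,\qquad\|\mu-m_z+m_{(0,1)}\|_p\le C.\tag{3.2}$$

For $C_0$ large, (3.1) and (3.2) give $\lambda_j\ge1$ and $\int R_p(\mu,g)\le C\lambda_j$.

If $p\ge2$, then (2.1) yields $\|g\|_p^p\le C\lambda_j$. If $p<2$, then (2.1) and $|\mu|\le C|y|^{-n/p}$ yield

$$\int_{\{|g|\ge|y|^{-n/p}\}}|g|^pdy+\int_{\{|g|<|y|^{-n/p}\}}|y|^{2\sigma}|g|^2dy\le C\lambda_j.$$

In both cases Lemma 2.2 gives $\|Sg\|_{\ell^q}\le C\lambda_j$. Finally, write

$$f_z-m_z=g+(\mu-m_z+m_{(0,1)})-m_{(0,1)}.$$

The second term is controlled by (3.2) and Lemma 2.2, and the third by (2.5). ∎

**Proof of Theorem 3.1.** Let $j\ge1$ and $z=(x,2^{-j})$. Using $f_z$ as a competitor for $F_{j-1}(x)$, we get

$$F_j(x)-F_{j-1}(x)\le p'\Lambda_zf_z.\tag{3.3}$$

Call $j$ *active at $x$* if $F_j(x)-F_{j-1}(x)\ge\frac14\lambda_j(x)^{-2}$. If $j$ is not active, then

$$\lambda_j(x)\ge\lambda_{j-1}(x)+n\log2-\tfrac14\ge\lambda_{j-1}(x)+1.$$

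So along any run of inactive indices, $F_j(x)$ increases by at most $\frac14\sum_{i\ge1}i^{-2}<1$. Given $J$, go back to the last active index not exceeding $J$, or to $0$ if there is none. Since $F_0\le C_0$, we obtain

$$e^{F_J(x)}\le C+C\sum_{j\text{ active at }x}2^{nj}e^{-\lambda_j(x)}.\tag{3.4}$$

For an integer $l\ge1$, let $A_{j,l}$ be the set of $x$ at which $j$ is active and $l\le\lambda_j(x)<l+1$. Consider a separated set of pairs $(x,2^{-j})$ with $x\in A_{j,l}$, where $l$ is fixed and $j$ varies. By Lemma 3.2 and (3.3), Proposition 2.5 applies with $L=Cl$ and $\delta=cl^{-2}$. So the set has at most $Cl^{12q}N^{q/2}$ elements.

Take such a set of maximal cardinality. For each $j$, the balls $B(x,2^{-j})$ given by its pairs cover $A_{j,l}$. Therefore

$$\sum_{j\ge1}2^{nj}\mathrm{vol}(A_{j,l})\le Cl^{12q}N^{q/2}.$$

Integrating (3.4) gives

$$\int_De^{F_J}dx\le C+CN^{q/2}\sum_{l\ge1}l^{12q}e^{-l}\le CN^{q/2}.$$

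For $f\in E$ we have $Tf\in L^1+L^\infty$, and $T_sf=\eta_s*Tf\to Tf$ almost everywhere as $s\to0$. Applying this to a basis of $E$ shows that $F_J\to F$ almost everywhere. Fatou's lemma finishes the proof. ∎

**Remark 3.3.** For $N=1$, Theorem 3.1 is an inequality of the type proved in [1] and [8]. Apply it with $p=n/m$ to the kernels used in [1] to recover $u$ from $\nabla^mu$. This shows that, for every integer $0<m<n$, Adams' inequality holds with its sharp exponent for the envelope of an $N$-dimensional subspace, at the cost of the factor $N^{\max\{1,\,n/(2m)\}}$.

## 4. Proof of Theorem 1.1

Take $p=n$ and $k(y)=-\omega_n^{-1/n'}y/|y|^n$. The representation $n\omega_nu(x)=\int|x-y|^{-n}(x-y)\cdot\nabla u(y)\,dy$ becomes

$$T(\nabla u)=\alpha_n^{1/n'}u.\tag{4.1}$$

Rescale so that $\mathrm{vol}(\Omega)=\mathrm{vol}(B_2)$, and apply Theorem 3.1 to $\{\nabla u:u\in E\}$. Since $\alpha_nM_E^{n'}\le F$, this proves (1.2).

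For the lower bound we may take $\Omega=B_3$. The integral is at least $\mathrm{vol}(\Omega)$ and increases with $E$. So it suffices to construct, for large $N$, a suitable space of dimension at most $2N$.

Let $s=N^{-1/2}$. Choose a radial $\theta\in C_c^\infty(B_1)$ with $0\le\theta\le1$ and $\theta=1$ on $B_{1/2}$, and set

$$g(y)=\int_s^1\theta(y/r)\,\frac{dr}r.$$

Then $g$ is supported in $B_1$, $g(0)=\log(1/s)$, and

$$|\nabla g(y)|=\frac{|\theta(y)-\theta(y/s)|}{|y|}\le\frac{\mathbf 1_{\{s/2<|y|<1\}}}{|y|}.$$

Write $g(y)=\int\cos(\xi\cdot y)\hat g(\xi)\,d\xi$. By scaling,

$$A:=\int(1+|\xi|)|\hat g|\,d\xi\le C\int_s^1\frac{dr}{r^2}\le C\sqrt N.$$

Draw $\xi_1,\dots,\xi_N$ independently with density $(1+|\xi|)|\hat g|/A$, and put

$$P(y)=\frac AN\sum_{i=1}^N\frac{\operatorname{sgn}\hat g(\xi_i)}{1+|\xi_i|}\cos(\xi_i\cdot y),\qquad H=P-g.$$

For each $y$, both $H(y)$ and $\nabla H(y)$ are averages of $N$ independent centred variables bounded by $2A$. By Hoeffding's inequality, their $n$th absolute moments are at most $C(A/\sqrt N)^n\le C$. Hence some choice of the frequencies satisfies

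$$|H(0)|+\int_{B_4}\big(|H|^n+|\nabla H|^n+|y|^{1-n}|\nabla H|\big)dy\le C.\tag{4.2}$$

Fix $\zeta\in C_c^\infty(B_3)$ equal to $1$ on $B_2$. Let $E$ be spanned by the functions $\zeta(y)\cos(\xi_i\cdot y)$ and $\zeta(y)\sin(\xi_i\cdot y)$. For each $x\in B_1$, it contains

$$u_x=\zeta P(\cdot-x)=g(\cdot-x)+\zeta H(\cdot-x).$$

Using (4.2) and $|a+b|^n\le|a|^n+C|a|^{n-1}|b|+C|b|^n$, we find

$$u_x(x)\ge\log(1/s)-C,\qquad\|\nabla u_x\|_n^n\le n\omega_n\log(1/s)+C.$$

Thus $\alpha_nM_E^{n'}\ge n\log(1/s)-C$ on $B_1$. The integral in (1.2) is therefore at least $cs^{-n}=cN^{n/2}$. ∎

## 5. Proof of Theorem 1.2

By scaling and extension by zero, we may take $\Omega=B_1$. Put $t(y)=1-\log|y|$, so that $X=1/t$ and $X_2=1/(1+\log t)$. As in [16], write

$$u=t^{1/n'}v,\qquad\nabla u=a+b,\qquad a=v\nabla t^{1/n'},\quad b=t^{1/n'}\nabla v.$$

Then $|a|=\frac{n-1}n|u|/(|y|t)$. The term $|a|^{n-2}a\cdot b$ is a constant multiple of $|y|^{-n}y\cdot\nabla|v|^n$, so it has integral zero. With $\mathcal R=R_n(a,b)$, it follows from this and (2.1) that

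$$I_n[u]=\int\mathcal R\,dy,\qquad\mathcal R\asymp t^{n-1}|\nabla v|^n+t|y|^{2-n}|v|^{n-2}|\nabla v|^2.\tag{5.1}$$

Substituting $b=\nabla u-a$ in the definition of $R_n$ also gives

$$\mathcal R\ge|\nabla u|^n-n|a|^{n-1}|\nabla u|.\tag{5.2}$$

Fix $x_0\in B_1\setminus\{0\}$ and let $\ell=\varepsilon|x_0|^2$, where $\varepsilon\le1/100$ will depend only on $n$. For $x\in B(x_0,\ell)\cap B_1$, put $r=|x|$, $t_0=t(x)$, and

$$\gamma(y)=\min\Big\{\frac{|y-x|}\ell,1\Big\}^{1/2},\qquad J=\int\gamma\mathcal R\,dy,\qquad\Pi=t_0^{n-1}(1+\log t_0)+\log^{n-1}(r/\ell).$$

The next lemma controls the lower order terms by an energy whose weight vanishes at $x$.

**Lemma 5.1.** *With $C$ depending only on $n$,*

$$Y:=\int_{B(x,3\ell)}\big(\gamma|\nabla u|^n+\ell^{-n}\gamma^{-1}|u|^n\big)dy\le C\,\Pi J.$$

**Proof.** For $0<\varrho<1$ and $\vartheta\in\mathbb S^{n-1}$, integrate the derivative of $|v|^{n/2}$ along the ray in direction $\vartheta$. The Cauchy–Schwarz inequality and (5.1) give

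$$|v(\varrho\vartheta)|^n\le C\log t(\varrho\vartheta)\int_\varrho^1\mathcal R(s\vartheta)s^{n-1}ds.$$

Since $\gamma=1$ on $\{|y|\ge5r/4\}$, we get

$$\int_{\mathbb S^{n-1}}|v(\varrho\vartheta)|^nd\vartheta\le C(1+\log t_0)J\quad\text{for }\varrho\ge5r/4.\tag{5.3}$$

On $B(x,r/2)$ we have $t\asymp t_0$ and $|y|\asymp r$. Hence

$$\int_{B(x,r/2)}\gamma|\nabla v|^ndy\le Ct_0^{1-n}J.\tag{5.4}$$

On the shell $\mathcal A=\{r/4<|y-x|<r/2\}$ we have $\gamma=1$, and a fixed proportion of $\mathcal A$ lies in $\{|y|\ge5r/4\}$. So (5.3), (5.4) and Poincaré's inequality yield

$$r^{-n}\int_{\mathcal A}|v|^ndy\le C(1+\log t_0)J.\tag{5.5}$$

Now regard $\gamma$ as a function of the distance to $x$. For $0<\varrho\le3\ell$ and $r/4<\varrho'<r/2$, Hölder's inequality gives

$$|v(x+\varrho\vartheta)-v(x+\varrho'\vartheta)|^n\le\Big(\int_\varrho^{r/2}\gamma^{-1/(n-1)}\frac{ds}s\Big)^{n-1}\int_0^{r/2}\gamma|\nabla v(x+s\vartheta)|^ns^{n-1}ds.$$

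The first factor is at most $C\gamma(\varrho)^{-1}\log^{n-1}(r/\ell)$. Average over $\vartheta$ and $\varrho'$, and use (5.4), (5.5) and $|u|^n\asymp t_0^{n-1}|v|^n$. This gives

$$\int_{\mathbb S^{n-1}}|u(x+\varrho\vartheta)|^nd\vartheta\le C\gamma(\varrho)^{-1}\Pi J.$$

Since $\ell^{-n}\int_0^{3\ell}\gamma^{-2}\varrho^{n-1}d\varrho\le C$, the second part of $Y$ is at most $C\Pi J$. The bound for the first part follows, because $|\nabla u|^n\le C\mathcal R+Cr^{-n}|u|^n$ on $B(x,3\ell)$. ∎

We now prove (1.4). Let $D=B(x_0,2\ell)$ and $f=\mathbf 1_D\nabla u$. The map $u\mapsto f$ is linear and does not depend on $x$. By Young's inequality and Lemma 5.1,

$$n\int_D|a|^{n-1}|\nabla u|\,dy\le C(\ell/r)^{n-1}Y\le C\varepsilon r\big(t_0^n+\log^{n-1}(1/\varepsilon)\big)J.$$

Since $rt_0^n$ is bounded, we can fix $\varepsilon$ so that the right side is at most $J/4$. With this choice, $\Pi\le Ct_0^{n-1}(1+\log t_0)$. By (5.2) and $\mathcal R\ge0$,

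$$I_n[u]=\int\Big(1-\frac\gamma2\Big)\mathcal R\,dy+\frac J2\ge\int w\Big(\frac{y-x}\ell\Big)|f|^ndy+\frac J4.\tag{5.6}$$

Apply (4.1) to $u$ times a standard cutoff supported in $B(x,\ell)$ and equal to $1$ on $B(x,\ell/2)$. This gives

$$|\alpha_n^{1/n'}u(x)-Tf(x)|\le C\ell^{1-n}\int_{\ell/2<|y-x|<3\ell}\Big(|\nabla u|+\frac{|u|}\ell\Big)dy\le CY^{1/n}\le C(\Pi J)^{1/n}.\tag{5.7}$$

Theorem 3.1, rescaled to $D$, provides a function $F$ with $\int_De^F\le CN^{n/2}\ell^n$ and

$$|Tf(x)|\le F(x)^{1/n'}\Big(\int w\Big(\frac{y-x}\ell\Big)|f|^ndy\Big)^{1/n}\quad\text{for all }u\in E.$$

Combine this with (5.7) and (5.6), using Hölder's inequality for sums of two terms. We obtain

$$\alpha_n^{1/n'}|u(x)|\le\big(F(x)+C\Pi^{1/(n-1)}\big)^{1/n'}I_n[u]^{1/n}.$$

So, for a suitable $b_n$, the exponent

$$\Psi:=\alpha_n\mathcal M_E^{n'}-b_nt(1+\log t)^{1/(n-1)}$$

satisfies $\Psi\le F$ on $B(x_0,\ell)\cap B_1$. By Vitali's lemma, countably many of the balls $B(x_0,\ell)$ cover $B_1\setminus\{0\}$ with $\sum\ell^n\le C$. Summing over them proves (1.4).

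We turn to optimality. Since $I_n[u]\le\|\nabla u\|_n^n$, we have $\mathcal M_E\ge M_E$. Place Moser's examples, and those of Section 4, in a ball away from the origin. They show that neither $\alpha_n$ nor $N^{n/2}$ can be improved.

For the correction term (compare [13]), take $v=\zeta(\kappa^{-1}\log t)$, where $\zeta\in C_c^\infty(0,2)$ equals $1$ near $1$ and $\kappa$ is large. By (5.1), $I_n[u]\le C/\kappa$. So for $E=\mathbb Ru$ we have $\mathcal M_E^{n'}\ge ct(\log t)^{1/(n-1)}$ on the shell $\{e^\kappa<t<e^\kappa+1\}$. This shell has volume comparable to $\exp(-ne^\kappa)$. If $b_n$ is small, the integral in (1.4) therefore tends to infinity with $\kappa$. ∎

**Remark 5.2.** Let $\delta=\min\{1/2,\,1/(2b_n)\}$. Then

$$\delta\alpha_n(\mathcal M_EX_2^{1/n})^{n'}=\delta X_2^{1/(n-1)}\Psi+\delta b_nt\le\tfrac12(\Psi_++t).$$

Since $e^t=e/|x|$ is integrable on $B_1$, (1.4) gives

$$\int_{B_1}e^{\delta\alpha_n(\mathcal M_EX_2^{1/n})^{n'}}dx\le CN^{n/2}.$$

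For $N=1$ this recovers the exponential integrability proved in [4].

## 6. Proof of Theorem 1.3

Let $\Omega'\Subset\Omega$ be a smooth domain containing the supports of the $u_j$. On $\Omega'$ the potential $V$ is bounded and $-\Delta-V$ is positive definite. The Green functions of $\Omega'$, and hence its function $\tau_V$, are dominated by those of $\Omega$. By exhaustion, it suffices to prove (1.5) on $\Omega'$.

Work on $\Omega'$, and put $\Psi=4\pi(\rho-\tau_V)$ and $\varphi=e^\Psi/\int e^\Psi$. Let $\Sigma_V$ be the sum of the $N$ largest eigenvalues of $\varphi^{1/2}G_V\varphi^{1/2}$. By Ky Fan's variational principle,

$$\int\varphi\rho\le\Sigma_V,\qquad\Sigma_0=\int\varphi\rho_0,$$

where $\rho_0$ is the sum of the squares of some $N$ functions in $W_0^{1,2}(\Omega')$ with orthonormal gradients.

The operator $\varphi^{1/2}(G_V-G_0)\varphi^{1/2}$ is nonnegative. It is the product of the Hilbert–Schmidt operators $\varphi^{1/2}G_0$ and $VG_V\varphi^{1/2}$, so its trace is $\int\varphi\tau_V$. Hence $\Sigma_V\le\Sigma_0+\int\varphi\tau_V$. By Jensen's inequality,

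$$\log\int e^\Psi=\int\varphi(\Psi-\log\varphi)\le\int\varphi(4\pi\rho_0-\log\varphi)\le\log\int e^{4\pi\rho_0}.$$

Now (1.3) gives (1.5).

For (1.6), suppose that $-\Delta-V-W$ is negative definite on a space of dimension $N$. A basis orthonormal for $-\Delta-V$ then satisfies $N\le\int W\rho$. Apply Young's inequality $W\Psi\le W\log(W/\mu)+\mu e^\Psi$ with $\mu=4\pi\varepsilon/(K_2\mathrm{vol}(\Omega))$. By (1.5),

$$4\pi N\le\int W\big[\log(W/\mu)+4\pi\tau_V\big]_+dx+4\pi\varepsilon N,$$

which implies (1.6).

For (1.7), pass to the cylinder $\{t>1\}\times\mathbb S^1$, where Leray's potential becomes $1/(4t^2)$. Let $g_m^0$ and $g_m^V$ be the Green functions of the $m$th angular mode. Parseval's identity gives

$$2\pi\tau_V=\sum_{m\in\mathbb Z}\int_1^\infty g_m^0(t,s)\,g_m^V(s,t)\,\frac{ds}{4s^2}.$$

For $m\ne0$, both Green functions lie between $0$ and $e^{-\nu|t-s|}/(2\nu)$, where $\nu^2=m^2-\frac14$. These modes contribute $O(1)$ in total. For $m=0$,

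$$g_0^0=\min\{t,s\}-1,\qquad g_0^V=\sqrt{ts}\,\log\min\{t,s\},$$

and the integral equals $t\log t-t+1$. This proves (1.7).

Finally, we check that $1/4\pi$ is sharp, both for $V=0$ and for Leray's potential. Fix $\delta>0$ and a point of $\Omega$. Let $W$ be constant on the disc of radius $s$ about that point and zero elsewhere, with total mass $2\pi(1+\delta)/\log(1/s)$. A truncated logarithm shows that $\mathcal N(W)\ge1$ for small $s$. The integral in (1.6) tends to $4\pi(1+\delta)$ as $s\to0$. ∎
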